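\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\half}{\tfrac12}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A Hybrid Bound for Twisted $L$-Functions]{A Short Proof of a Hybrid Bound for Twisted Modular $L$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a primitive holomorphic cusp form of weight $k\ge2$ and level $N$, and let $\chi$ be a Dirichlet character to any modulus $Q$ prime to $N$. We give a short proof that
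\[ L(\half+it,f_\chi)\ll_{f,\eps} Q^{\frac38+\eps}(1+|t|)^{\frac13+\eps}. \]
This contains Kuan's hybrid bound and removes its dependence on progress toward the Ramanujan--Petersson conjecture. We write the $L$-value in terms of inner products with incomplete Poincar\'e series, apply Cauchy's inequality with an amplifier, and count integer matrices.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Hybrid bounds}
Fix a holomorphic cusp form $f$, and let $f_\chi$ be its twist by a character $\chi$ modulo $Q$. The hybrid subconvexity problem asks for a saving in both exponents of the convexity estimate
\[ L(\half+it,f_\chi)\ll Q^{\frac12+\eps}(1+|t|)^{\frac12+\eps}. \]

For fixed $Q$, the benchmark is the Weyl exponent $\frac13$. Good \cite{Good} reached it in level one by spectral theory. Proofs for general level were given by Booker, Milinovich and Ng \cite{BMN}, using Jutila's method, and by Aggarwal, Holowinsky, Lin and Qi \cite{AHLQ}, using a Bessel $\delta$-method.

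For fixed $t$, Duke, Friedlander and Iwaniec \cite{DFI} broke convexity by amplification. The Burgess exponent $\frac38$ is due to Bykovskii \cite{Byk} and, in greater generality, to Blomer and Harcos \cite{BH}. Aggarwal, Holowinsky, Lin and Sun \cite{AHLS} found a simpler proof for prime $Q$ and level one.

When both parameters vary, Wu \cite{Wu} obtained $(Q(1+|t|))^{\frac38+\frac\theta4+\eps}$, where $\theta$ is an admissible exponent toward the Ramanujan--Petersson conjecture, and Yang \cite{Yang} removed the $\theta$. Kuan \cite{Kuan} did better in $t$. For even weight $k\ge4$ and every $Q$ prime to the level, he used the spectral expansion of a shifted convolution series in two variables to prove
\begin{equation}\label{eq_kuan}
 L(\half+it,f_\chi)\ll Q^{\frac38+\frac\theta4+\eps}(1+|t|)^{\frac1{3-2\theta}+\eps}.
\end{equation}
Fan and Sun \cite{FS} combined \cite{AHLS} with \cite{AHLQ} and reached the exponents $\frac38$ and $\frac13$ together; their argument takes $Q$ to be prime. We prove the following.

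\begin{theorem}\label{thm_main}
Let $f$ be a primitive holomorphic cusp form of weight $k\ge2$, level $N$ and any nebentypus. Let $\chi$ be a Dirichlet character modulo $Q$ with $(Q,N)=1$. Then, for all $t\in\mathbb R$ and $\eps>0$,
\[ L(\half+it,f_\chi)\ll_{f,\eps} Q^{\frac38+\eps}(1+|t|)^{\frac13+\eps}. \]
\end{theorem}

\begin{remark}
This is \eqref{eq_kuan} with $\theta=0$, so it implies \eqref{eq_kuan} for every admissible $\theta$.
\end{remark}

Our main point is the simplicity of the proof. It has no spectral decomposition, shifted convolution sum, $\delta$-symbol, Voronoi or Poisson summation, or Bessel function. Beyond the basic theory of newforms, we quote only the coefficient bounds of Deligne and Rankin--Selberg, Weil's bound for character sums, and van der Corput's lemma.

Several ideas are borrowed. It was Bykovskii \cite{Byk} who regarded $f$ as a form of level divisible by $Q$ and amplified there. Character sums like ours occur in \cite{Byk,BH}, and Fouvry, Kowalski and Michel \cite{FKM} view them as correlations indexed by matrices. Our sum over matrices is a truncated, classical relative of the geometric side of Yang's relative trace formula \cite{Yang}. Turning Hecke's integral toward the real axis is also an old device; compare \cite{Sarnak}. To reach the exponent $\frac13$ we thicken the path of integration by only about $|t|^{-2/3}$ along the opposite horocycle. This scale is suggested by the work of Flaminio, Forni and Tanis \cite{FFT} on twisted horocycle integrals. Spectrally it corresponds to averaging over parameters up to $|t|^{1/3}$, the range in Jutila's mean value theorem \cite{Jutila}. What we add is a single Poincar\'e series that carries out the steps in $Q$ and in $t$ at once and whose norm can be estimated directly. No result of the papers just named is assumed.

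\subsection{Structure of this paper}
Section \ref{sec:prep} lists the quoted facts and bounds a complete character sum. In Section \ref{sec:amp} we pass from the $L$-value to an inner product and amplify. This leaves a sum
\[ S(m)=\sum_{ad-bc=m}(\text{character sum})\times(\text{oscillatory integral}),\qquad m\le Q^{1/2}. \]
The integral is estimated in Section \ref{sec:int}. The ``diagonal'' portion $bc=0$ and the ``off-diagonal'' portion $bc\ne0$ are bounded in Sections \ref{sec:diag} and \ref{sec:off}. Section \ref{sec:proof} deduces the theorem.

\section{Preparations}\label{sec:prep}
Implied constants may depend on $f$ and $\eps$, and $\eps$ may change from line to line. We write $e(z)=e^{2\pi iz}$, and $\tau$ is the divisor function. Until Section \ref{sec:proof} we assume that $\chi$ is primitive and that $t\le0$.

\subsection{The form and its twists}
Let $\psi$ be the nebentypus of $f$, and write
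\[ f(z)=\sum_{n\ge1}A(n)n^{\frac{k-1}2}e(nz),\qquad f_\chi(z)=\sum_{n\ge1}A(n)\chi(n)n^{\frac{k-1}2}e(nz), \]
so that $L(s,f_\chi)=\sum A(n)\chi(n)n^{-s}$ for $\re s>1$. The function $A$ is multiplicative. The theorems of Deligne and Rankin--Selberg state that
\begin{equation}\label{eq_coeff}
 |A(n)|\le\tau(n),\qquad \sum_{n\le x}|A(n)|^2\asymp x\quad(x\ge1).
\end{equation}
Since $(Q,N)=1$, the twist $f_\chi$ is a primitive cusp form of level $NQ^2$, and
\begin{equation}\label{eq_fricke}
 f_\chi(z)=\eta\,(\sqrt N Qz)^{-k}f_\chi^*\Big(\frac{-1}{NQ^2z}\Big),\qquad|\eta|=1,
\end{equation}
where the star conjugates the Fourier coefficients. For these facts see \cite[Chapter 14]{IK}. By the theory of Gauss sums there is a number $\mathfrak g$ with $|\mathfrak g|=Q^{1/2}$ such that
\begin{equation}\label{eq_gauss}
 \sum_{u\bmod Q}\conj\chi(u)e\Big(-\frac{un}Q\Big)=\mathfrak g\,\chi(n)\qquad(n\in\mathbb Z).
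\end{equation}

\subsection{Hecke operators}
Put $G=\mathrm{SL}_2(\mathbb R)$, $M=2NQ$ and $\Gamma=\Gamma_0(M)$. A real matrix of positive determinant acts on $G$ by left multiplication, after division by the square root of its determinant. For $(m,M)=1$, let $\Delta_m$ be the set of integer matrices of determinant $m$ whose lower left entry is divisible by $M$. For $\mu\in\Delta_m$, let $\psi(\mu)$ be the value of $\psi$ at the upper left entry. This is multiplicative in $\mu$.

Let $\mathcal H$ be the Hilbert space of functions on $G$ that satisfy $\psi(\mu)F(\mu g)=F(g)$ for $\mu\in\Gamma$ and are square integrable on $\Gamma\backslash G$. The inner product is $\int_{\Gamma\backslash G}F_1\conj{F_2}\,dg$, for a Haar measure independent of $M$. The Hecke operators
\[ \mathcal T_mF(g)=m^{-1/2}\sum_{\mu\in\Gamma\backslash\Delta_m}\psi(\mu)F(\mu g),\qquad(m,M)=1, \]
act on $\mathcal H$. The usual coset identities \cite[Chapter 6]{Iw} give
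\begin{equation}\label{eq_hecke}
 \mathcal T_m^*=\conj\psi(m)\mathcal T_m,\qquad \mathcal T_m\mathcal T_n=\sum_{r\mid(m,n)}\psi(r)\mathcal T_{mn/r^2}.
\end{equation}
The lift $\Phi(g)=(g_{21}i+g_{22})^{-k}f(gi)$ is bounded because $f$ is cuspidal. It lies in $\mathcal H$, and
\begin{equation}\label{eq_Phi}
 \mathcal T_m\Phi=A(m)\Phi,\qquad \|\Phi\|^2\ll[\mathrm{SL}_2(\mathbb Z):\Gamma]\ll Q^{1+\eps}.
\end{equation}

\subsection{Some estimates for integrals and sums}
Van der Corput's lemma \cite[VIII.1.2]{Stein} says that, for smooth functions $\phi,w$ on an interval $I$ with $\phi$ real,
\begin{equation}\label{eq_vdc}
 \int_Ie^{i\phi(x)}w(x)\,dx\ll\lambda^{-1/j}\Big(\sup_I|w|+\int_I|w'|\Big)
\end{equation}
if $|\phi^{(j)}|\ge\lambda>0$ on $I$. Here either $j=2$, or $j=1$ and $\phi'$ is monotone.

Weil's bound \cite[Theorem 11.23]{IK} concerns a character $\chi$ of order $o>1$ modulo a prime $p$, and a polynomial $F\in\mathbb F_p[u]$ with $r$ distinct roots in $\conj{\mathbb F}_p$ that is not an $o$-th power over $\conj{\mathbb F}_p$. It says that $|\sum_u\chi(F(u))|\le(r-1)\sqrt p$.

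We need to bound, for arbitrary $Q$, the sum
\[ K(a,b,c,d)=\sum_{u\bmod Q}\chi(au+b)\,\conj\chi(u)\,\conj\chi(cu+d). \]
A crude dependence on common factors will do, so the standard treatment of prime powers (compare \cite[\S12.3]{IK}) is brief.

\begin{lemma}\label{lem_K}
Let $a,b,c,d$ be integers such that $m=ad-bc$ is prime to $Q$.
\begin{enumerate}
\item If $bc=0$, then $|K|\le(b+c,Q)$.
\item If $abcd\ne0$, then $K\ll Q^{1/2+\eps}(abcd,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $c=0$, replacing $u$ by its inverse gives $K=\conj\chi(d)\sum_{(u,Q)=1}\chi(a+bu)$. On expanding $\chi$ by \eqref{eq_gauss}, this becomes $\conj\chi(d)\chi(a)\sum_{(u,Q)=1}e(bu/Q)$. The last sum is a Ramanujan sum, of modulus at most $(b,Q)$. If $b=0$, then $K=\chi(a)\sum_{(u,Q)=1}\conj\chi(d+cu)$ and the same argument applies.

(2) By the Chinese remainder theorem it suffices to prove $|K|\le6Q^{1/2}(abcd,Q)$ for $Q=p^n$. When $n=1$, this is trivial if $p\mid abcd$. Otherwise $(au+b)(u(cu+d))^{o-1}$ has three distinct roots, one of them simple, and Weil's bound applies.

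Let $n\ge2$ and $j=\lfloor n/2\rfloor$. Then $K=\sum\conj\chi(R(u))$, summed over $u\bmod Q$ with $p\nmid u(au+b)(cu+d)$, where
\[ R(u)=\frac{u(cu+d)}{au+b},\qquad R'(u)=\frac{D(u)}{(au+b)^2},\qquad D(u)=acu^2+2bcu+bd. \]
We have $R(u+p^{n-j}w)\equiv R(u)+R'(u)p^{n-j}w\pmod Q$. By primitivity, $w\mapsto\chi(1+p^{n-j}w)$ is an additive character of order $p^j$. Averaging over $w$ therefore removes all terms except those with $p^j\mid D(u)$.

The discriminant of $D$ is $-4bcm$. Let $p^\nu\,\|\,bc$, and let $u_1,u_2\in\conj{\mathbb Q}_p$ be the roots of $D$. Since $\max_i|u-u_i|_p\ge|u_1-u_2|_p$,
\[ |D(u)|_p\ge|4bcm|_p^{1/2}\min_i|u-u_i|_p\ge\half p^{-\nu/2}\min_i|u-u_i|_p. \]
So the $u\in\mathbb Z_p$ with $p^j\mid D(u)$ lie in two discs of radius $2p^{\nu/2-j}$, and have measure at most $4p^{\nu/2-j}$. Hence
\[ |K|\le\min\big(Q,\ 4p^{\lceil n/2\rceil+\nu/2}\big). \]
This proves the claim if $\nu\ge1$, if $n$ is even, or if $p=2$.

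There remains $n=2j+1$ with $p\nmid2bc$. Now $D$ has at most two roots modulo $p$, and they are simple. By Hensel's lemma the surviving $u$ form at most two classes $u_0\bmod p^j$, where we may take $Q\mid D(u_0)$ and $p\nmid D'(u_0)$. As $3j\ge n$, Taylor's formula gives
\[ R(u_0+p^jw)\equiv R(u_0)(1+\kappa p^{n-1}w^2)\pmod Q,\qquad p\nmid\kappa. \]
Summing over $w\bmod p^{j+1}$ yields $p^j$ times a quadratic Gauss sum modulo $p$. So each class contributes a term of modulus $Q^{1/2}$.
\end{proof}

\section{Amplifying a period integral}\label{sec:amp}
Put $T=10(k^2+|t|)$, and let $Z$ be the power of $2$ with $Q^{1/4}T^{1/3}\le Z<2Q^{1/4}T^{1/3}$. The letter $X$ denotes a power of $2$ with $Z^{-1}\le X<Z$.

\subsection{The $L$-value and a Poincar\'e series}
Each element of $G$ with positive second column is uniquely of the form
\[ g(x,y,\xi)=\mat1x01\mat{\sqrt{xy}}00{1/\sqrt{xy}}\mat10\xi1,\qquad x,y>0,\ \xi\in\mathbb R. \]
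In these coordinates we may take $dg=x^{-1}y^{-2}\,dx\,dy\,d\xi$. Let $\Omega\subset G$ be the box
\[ 1\le x\le2,\qquad T^{-1}\le y\le2T^{-1},\qquad0\le\xi\le T^{-2/3}, \]
which has volume $\asymp T^{1/3}$. Let $\Psi(g)=x^{-it}$ on $\Omega$ and $\Psi(g)=0$ elsewhere. Define
\[ P_X(g)=\sum_{u=1}^Q\chi(u)\sum_{\mu\in\Gamma}\psi(\mu)\Psi(\sigma_u^{-1}\mu g),\qquad\sigma_u=\mat X{-u}0Q. \]
This function is bounded and compactly supported modulo $\Gamma$, and it lies in $\mathcal H$. Unfolding gives
\begin{equation}\label{eq_unfold}
 \langle F,P_X\rangle=\sum_{u=1}^Q\conj\chi(u)\int_GF(\sigma_ug)\conj{\Psi(g)}\,dg\qquad(F\in\mathcal H).
\end{equation}

\begin{proposition}\label{prop_period}
We have
\[ L(\half+it,f_\chi)\ll Q^{-1/2}T^{1/6}\sum_X|\langle\Phi,P_X\rangle|+Q^{3/8}T^{1/3}. \]
\end{proposition}

\begin{proof}
Let $s=\frac k2+it$. For $g=g(x,y,\xi)\in\Omega$ we have $gi=x\omega$, where
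\[ \omega=1+\frac{iy}{1+i\xi}. \]
Note that $|\omega-1|\le2/T$, and that $\omega$ and $-1/\omega$ both have imaginary part at least $1/(2T)$. Hecke's integral along the ray through $\omega$ reads, with principal branches,
\begin{equation}\label{eq_mellin}
 \int_0^\infty f_\chi(r\omega)r^s\frac{dr}r=\omega^{-s}B\,L(\half+it,f_\chi),\qquad B=(-2\pi i)^{-s}\Gamma(s).
\end{equation}
(Integrate termwise for large $\re s$ and continue analytically.) Since $t\le0$, Stirling's formula gives $|B|\asymp T^{(k-1)/2}$.

We first truncate \eqref{eq_mellin}. For $\rho>0$ and $n\ge1$,
\[ \int_\rho^{2\rho}e(nr\omega)r^s\frac{dr}r\ll T^{-1/2}\rho^{k/2}e^{-n\rho/T}. \]
This is trivial if $|t|\le1$. Otherwise it is \eqref{eq_vdc} with $j=2$ and phase $2\pi nr\re\omega+t\log r$. By \eqref{eq_coeff} we have $\sum_{n\le x}|A(n)|\ll x$ for all $x>0$, and hence $\sum_n|A(n)|n^{(k-1)/2}e^{-n\rho/T}\ll(T/\rho)^{(k+1)/2}$. Summing over $n$, and then over dyadic intervals, we get
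\[ \int_\rho^\infty f_\chi(r\omega)r^s\frac{dr}r\ll T^{k/2}\rho^{-1/2}. \]
The same proof works with $f_\chi^*$, $-1/\omega$, $\conj s$ in place of $f_\chi$, $\omega$, $s$. By \eqref{eq_fricke} and the substitution $r\mapsto1/(NQ^2r)$, the part of \eqref{eq_mellin} with $r<\rho$ is therefore $\ll T^{k/2}(Q^2\rho)^{1/2}$. Thus
\begin{equation}\label{eq_trunc}
 \sum_X\int_{X/Q}^{2X/Q}f_\chi(r\omega)r^s\frac{dr}r=\omega^{-s}B\,L(\half+it,f_\chi)+O\big(T^{k/2}(Q/Z)^{1/2}\big).
\end{equation}

Next, with $r=Xx/Q$ we have $\Phi(\sigma_ug)=(ry)^{k/2}(1+i\xi)^{-k}f(r\omega-u/Q)$. So \eqref{eq_unfold} and \eqref{eq_gauss} give
\begin{equation}\label{eq_inner}
 \langle\Phi,P_X\rangle=\mathfrak g\Big(\frac QX\Big)^{it}\iint\bigg(\int_{X/Q}^{2X/Q}f_\chi(r\omega)r^s\frac{dr}r\bigg)\frac{y^{k/2-2}\,dy\,d\xi}{(1+i\xi)^k},
\end{equation}
where $y$ and $\xi$ range as in $\Omega$. The measure $y^{k/2-2}\,dy\,d\xi$ has mass $\asymp T^{1/3-k/2}$ on this range. By the choice of $T$,
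\[ |k\log(1+i\xi)+s\log\omega|\le2kT^{-2/3}+4|s|/T<1, \]
so $\re\big((1+i\xi)^{-k}\omega^{-s}\big)\ge e^{-1}\cos1$. Integrating \eqref{eq_trunc} over $y$ and $\xi$ as in \eqref{eq_inner}, we conclude that
\[ T^{-1/6}|L(\half+it,f_\chi)|\ll Q^{-1/2}\sum_X|\langle\Phi,P_X\rangle|+T^{1/3}(Q/Z)^{1/2}. \]
Finally, $(QT/Z)^{1/2}\le Q^{3/8}T^{1/3}$.
\end{proof}

\subsection{The amplifier}
Fix $X$, and put $S(m)=m^{1/2}\langle\mathcal T_mP_X,P_X\rangle$.

\begin{proposition}\label{prop_amp}
We have
\[ |\langle\Phi,P_X\rangle|^2\ll Q^{3/4+\eps}\max_{m\le Q^{1/2},\ (m,M)=1}|S(m)|. \]
\end{proposition}

\begin{proof}
Let $\mathcal L=Q^{1/4}$, and let $l$ run over the positive integers up to $\mathcal L$ that are prime to $M$. Put $\mathcal A=\sum_l\conj{A(l)}\mathcal T_l$ and $\Lambda=\sum_l|A(l)|^2$, so that $\mathcal A\Phi=\Lambda\Phi$. By \eqref{eq_coeff} and multiplicativity,
\[ \mathcal L\ll\sum_{n\le\mathcal L}|A(n)|^2\le\Lambda\sum_{r\le\mathcal L,\ r\mid M^\infty}\tau(r)^2\le\Lambda\mathcal L^\eps\prod_{p\mid M}\sum_{j\ge0}\frac{(j+1)^2}{p^{j\eps}}\ll\Lambda Q^\eps. \]
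Cauchy's inequality and \eqref{eq_Phi} give
\[ \Lambda^2|\langle\Phi,P_X\rangle|^2=|\langle\Phi,\mathcal A^*P_X\rangle|^2\ll Q^{1+\eps}\langle\mathcal A\mathcal A^*P_X,P_X\rangle. \]
By \eqref{eq_hecke} and \eqref{eq_coeff}, the last inner product is
\[ \ll Q^\eps\sum_{l_1,l_2}\sum_{r\mid(l_1,l_2)}\frac{r}{\sqrt{l_1l_2}}\Big|S\Big(\frac{l_1l_2}{r^2}\Big)\Big|\le Q^\eps\sum_{r\le\mathcal L}\Big(\sum_{n\le\mathcal L/r}n^{-1/2}\Big)^2\max_m|S(m)|. \]
This is $\ll Q^\eps\mathcal L\max_m|S(m)|$, and we divide by $\Lambda^2\gg\mathcal L^2Q^{-\eps}$.
\end{proof}

\subsection{Unfolding}
From now on $m\le Q^{1/2}$ and $(m,M)=1$. For $h\in G$ define
\[ J(h)=\int_G\Psi(hg)\conj{\Psi(g)}\,dg. \]

\begin{proposition}\label{prop_S}
With $a,b,c,d$ running over the integers,
\begin{equation}\label{eq_S}
 S(m)=\sum_{\substack{ad-bc=m\\2N\mid c}}\psi(a)K(a,b,c,d)J(h),\qquad h=\frac1{\sqrt m}\mat a{b/X}{cX}d.
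\end{equation}
\end{proposition}

\begin{proof}
Applying $m^{1/2}\mathcal T_m$ to $P_X$ replaces $\Gamma$ by $\Delta_m$ in its definition. So \eqref{eq_unfold} gives the finite sum
\[ S(m)=\sum_{u,v=1}^Q\conj\chi(u)\chi(v)\sum_{\mu\in\Delta_m}\psi(\mu)J\big(m^{-1/2}\sigma_v^{-1}\mu\sigma_u\big). \]
Direct multiplication shows that
\[ \sigma_v^{-1}\mu\sigma_u=\mat a{b/X}{cX}d\iff\mu=\mat{a-vc}{\frac{au+b-v(cu+d)}Q}{Qc}{cu+d}. \]
Hence $\mu\in\Delta_m$ if and only if $a,b,c,d$ are integers with $ad-bc=m$, $2N\mid c$ and
\[ v(cu+d)\equiv au+b\pmod Q. \]
In that case $\psi(\mu)=\psi(a)$. As $a(cu+d)-c(au+b)=m$ is prime to $Q$, the congruence is soluble in $v$ exactly when $(cu+d,Q)=1$. The solution is then unique, and $\chi(v)=\chi(au+b)\conj\chi(cu+d)$. The sum over $u$ and $v$ is therefore $K(a,b,c,d)$.
\end{proof}

Write $S(m)=S_d+S_o$, where $S_d$ collects the terms of \eqref{eq_S} with $bc=0$.

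\section{The integral $J(h)$}\label{sec:int}
Let $\|h\|$ be the largest absolute value of an entry of $h$.

\begin{lemma}\label{lem_J}
There is an absolute constant $H_0\ge1$ such that the following hold for $h=\smat\alpha\beta\gamma\delta\in G$.
\begin{enumerate}
\item $J(h)\ll T^{1/3}$, and $J(h)=0$ unless $\|h\|\ll T^{1/3}$.
\item If $\|h\|>H_0$, then $J(h)\ll T^{1/3}(T\|h\|)^{-1/2}$.
\item If exactly one of $\beta,\gamma$ is zero, then $J(h)\ll T^{1/3}(T|\beta+\gamma|)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $|J(h)|\le\operatorname{vol}(\Omega)\ll T^{1/3}$. Suppose that $g=g(x,y,\xi)$ and $hg=g(x_1,y_1,\xi_1)$ both lie in $\Omega$. Multiplying out, we find that $q=\gamma x+\delta$ is positive and
\begin{equation}\label{eq_action}
 x_1=\frac{\alpha x+\beta}q,\qquad x_1y_1=\frac{xy}{q^2},\qquad\xi_1=\xi+\frac{\gamma xy}q.
\end{equation}
The second equation gives $\frac12\le q\le2$, and the third then gives $|\gamma|\le2T^{1/3}$. Moreover
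\[ \alpha=q^{-1}+\gamma x_1,\qquad\beta=qx_1-\alpha x,\qquad\delta=q-\gamma x, \]
so $\|h\|\ll1+|\gamma|$. This proves (1). If $|t|\le1$, then $T\asymp1$, and (2) and (3) follow from (1). So let $|t|>1$, whence $|t|\asymp T$.

Fix $y$ and $\xi$. By \eqref{eq_action}, the conditions $g,hg\in\Omega$ amount to boundedly many polynomial inequalities of bounded degree in $x$. They define $O(1)$ intervals. On each we integrate $e^{it\phi(x)}\,dx/x$, where $\phi(x)=\log(x/x_1)$. Using $\alpha\delta-\beta\gamma=1$ we compute
\begin{align*}
 \phi'(x)&=\frac\beta{x(\alpha x+\beta)}+\frac\gamma{\gamma x+\delta}=\frac1x-\frac1{(\alpha x+\beta)(\gamma x+\delta)},\\
 \phi''(x)&=-\frac1{x^2}+\frac{1+2\gamma qx_1}{q^4x_1^2}.
\end{align*}
Here $x$, $x_1$, $q$ and $\alpha x+\beta$ are positive and $\asymp1$. If $\|h\|>H_0$ with $H_0$ large enough, then $|\phi''|\asymp|\gamma|\asymp\|h\|$. If exactly one of $\beta,\gamma$ is zero, then $|\phi'|\asymp|\beta+\gamma|$ and $\phi'$ is monotone (note that $\alpha=1/q>0$ when $\gamma=0$). Now apply \eqref{eq_vdc}, and integrate trivially against $y^{-2}\,dy\,d\xi$, which has mass $\frac12T^{1/3}$.
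\end{proof}

\section{The diagonal portion $S_d$}\label{sec:diag}
\begin{proposition}\label{prop_diag}
We have $S_d\ll(QT)^\eps QT^{1/3}$.
\end{proposition}

\begin{proof}
When $bc=0$ there are $2\tau(m)$ choices for $(a,d)$. The terms with $b=c=0$ contribute $O(\tau(m)QT^{1/3})$. In the other terms let $n=|b+c|\ge1$. The nonzero off-diagonal entry of $h$ has absolute value at least $n/(Z\sqrt m)$, and $Z\sqrt m\le2Q^{1/2}T^{1/3}$. By Lemma \ref{lem_J}(1), only $n\ll QT$ can contribute. Lemmas \ref{lem_K}(1) and \ref{lem_J}(3) bound these terms by
\[ \tau(m)T^{1/3}\,\frac{Z\sqrt m}T\sum_{1\le n\ll QT}\frac{(n,Q)}n\ll(QT)^\eps Q^{1/2}.\qedhere \]
\end{proof}

\section{The off-diagonal portion $S_o$}\label{sec:off}
\begin{proposition}\label{prop_off}
We have $S_o\ll(QT)^\eps QT^{1/3}$.
\end{proposition}

\begin{proof}
Let $1\le H\ll T^{1/3}$, and consider the terms of $S_o$ with $\|h\|\le H$. The integer $n=bc$ satisfies $0<|n|\le mH^2$. Since $c$ is even and $m$ is odd, $ad=n+m$ is nonzero as well. By the divisor bound, each $n$ comes from $O((QT)^\eps)$ matrices.

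Sort the terms by $r=(n(n+m),Q)$. Since $(m,Q)=1$, the condition $r\mid n(n+m)$ confines $n$ to at most $\tau(r)$ classes modulo $r$. Lemma \ref{lem_K}(2) and the trivial bound $|K|\le Q$ now give
\begin{align*}
 \sum_{bc\ne0,\ \|h\|\le H}|K(a,b,c,d)|&\ll(QT)^\eps\sum_{r\mid Q}\Big(\frac{mH^2}r+1\Big)\min(rQ^{1/2},Q)\\
 &\ll(QT)^\eps(mH^2Q^{1/2}+Q)\ll(QT)^\eps QH^2,
\end{align*}
where we used $m\le Q^{1/2}$ in the last step.

By Lemma \ref{lem_J}(1), the terms with $\|h\|\le H_0$ therefore contribute $O((QT)^\eps QT^{1/3})$. The other nonzero terms fall into $O(\log T)$ ranges $H/2<\|h\|\le H$, with $2H_0\le H\ll T^{1/3}$. By Lemma \ref{lem_J}(2), each range contributes
\[ \ll(QT)^\eps QH^2\cdot T^{1/3}(TH)^{-1/2}=(QT)^\eps QT^{1/3}\Big(\frac{H^3}T\Big)^{1/2}\ll(QT)^\eps QT^{1/3}.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec:proof}
First let $\chi$ be primitive and $t\le0$. Propositions \ref{prop_diag} and \ref{prop_off} give $S(m)\ll(QT)^\eps QT^{1/3}$, uniformly in $m$ and $X$. By Proposition \ref{prop_amp},
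\[ \langle\Phi,P_X\rangle\ll(QT)^\eps Q^{7/8}T^{1/6}. \]
There are $O(\log QT)$ values of $X$, so Proposition \ref{prop_period} yields
\[ L(\half+it,f_\chi)\ll(QT)^\eps Q^{3/8}T^{1/3}. \]
Since $T\asymp1+|t|$, this is the required bound.

For $t>0$, take complex conjugates. This replaces $(f,\chi,t)$ by $(f^*,\conj\chi,-t)$, and $f^*$ is again primitive of weight $k$ and level $N$.

Finally, let $\chi$ be induced by a primitive character $\chi_1$ of conductor dividing $Q$. The Euler product gives
\[ L(s,f_\chi)=L(s,f_{\chi_1})\prod_{p\mid Q}\big(1-A(p)\chi_1(p)p^{-s}+\psi(p)\chi_1(p)^2p^{-2s}\big). \]
On $\re s=\frac12$ each factor of the product has modulus at most $3$, by \eqref{eq_coeff}. The product is thus $O(Q^\eps)$, and the theorem follows from the primitive case. \qed

\end{document}
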